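\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newtheoremstyle{sc}{\medskipamount}{\medskipamount}{\itshape}{\parindent}{\scshape}{.}{.5em}{}
\theoremstyle{sc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Order 3 cohomology of spaces of knots]
{Three-term relations and order 3 cohomology of spaces of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vassiliev's theorem that the order 3 column of the
integral spectral sequence for non-compact knots in $\R^n$, $n\ge3$, consists
of two infinite cyclic groups. We present the complex computing this column as
the cokernel of a map between two acyclic complexes. The kernel of the same
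map is a complex $\Z^2\to\Z^2$, whose differential is given by one formula for
all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the affine space of smooth maps $\R\to\R^n$, $n\ge3$, which agree
with a fixed linear embedding near infinity. The embeddings in $K$ are the
\emph{non-compact knots}, and the other maps form the \emph{discriminant}
$\Sigma$. Vassiliev \cite{V1} constructed a resolution $\sigma$ of $\Sigma$
with a filtration $\sigma_1\subset\sigma_2\subset\cdots$. In the resulting
spectral sequence, the cohomology classes of $K\sm\Sigma$ of order $i$ come
from the homology of $\sigma_i\sm\sigma_{i-1}$. For $i=3$ this homology
consists of two copies of $\Z$, corresponding to cohomological degrees $3n-9$
and $3n-8$ \cite[Theorem 5]{V2}. There have been several approaches to this
calculation.

D.~Teiblum and V.~Turchin did it for odd $n$ by computer, see
\cite[\S\,4.4.2]{V2}.

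V.~Vassiliev \cite{V2} did it by hand for all $n$. He introduced a new
filtration of $\sigma_i\sm\sigma_{i-1}$, described its terms by two-connected
graphs, and arrived at a complex $\Z^2\to\Z^3\to\Z$. Its first differential
is found by tabulating the orientations of 24 boundary pieces for each parity
of $n$.

V.~Turchin \cite{T} expressed the auxiliary spectral sequence of \cite{V1}
through forests modulo three-term relations, and used a special basis of trees
to find a smaller complex with the same homology. In order 3 this gives a
complex $\Z^5\to\Z^6\to\Z$ for each parity.

K.~Scannell and D.~Sinha \cite{SS} computed the corresponding row of a rational
homotopy spectral sequence for even $n$. It is a map $\Q^2\to\Q^2$ of rank
one. By \cite{LT} such rows give the primitive part of the rational homology,
but they do not control torsion.

Our proof starts from the complex of forests. The complex $F^3$ of \emph{all}
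graphs with three edges is acyclic, and so is the complex $P$ of \emph{all}
formal products of an edge and a three-term relation: each is the chain
complex of a space of the form $X\times[0,\infty)$. The complex of forests is
the cokernel of the multiplication $P\to F^3$. Hence its homology is that of
the kernel, shifted by two, and the kernel has only four generators. The proof
works over $\Z$. It needs no two-connected graphs, no basis of trees, no
tables of signs and no division into even and odd $n$.

The idea of joining all chord diagrams into one acyclic configuration space is
taken from \cite{V2}. There the degenerate configurations are cut out, and
this creates the groups $\Z^3$ and $\Z$ above; here they are kept. The
three-term relations go back to Arnold \cite{A}. For even $n$, over a field of
characteristic zero, it is known that they have two linear syzygies for each
triple of nodes and two for each quadruple \cite{ScS}; see \cite{ST} for a
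commutative analogue. We find these syzygies over $\Z$ for both parities at
once, by indexing the products with even permutations.

Theorem~\ref{main} below is proved from the definition of $\sigma_i$. As in
\cite{V2}, Kontsevich's theorem enters only in the corollary on $E^\infty$,
and only for $n=3$.

\medskip
{\sc Notation.} We write $\bar H_*$ for Borel--Moore homology, with integer
coefficients unless a local system is named, and $B(X,i)$ for the space of
$i$-element subsets of $X$. We put $\eps=(-1)^n$. A \emph{chord} is a point of
the closed half-plane $\Psi=\{(t,t')\in\R^2: t\le t'\}$.

\section{Two acyclic complexes of graphs}

A finite set of chords defines a graph. Its nodes are the distinct endpoints
$t_1<\dots<t_k$, which we number $1,\dots,k$, and its edges are the chords; a
chord $(t,t)$ is a \emph{loop}. We record such graphs as monomials in the ring
with generators $g_{pq}$, $1\le p\le q$, and relations
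\[
g^2=0,\qquad gg'=-\eps\,g'g\qquad\text{for all generators } g,g'.
\]
Additively this ring is free, with one basic monomial (up to sign) for each
finite set of edges. For $p<q$ we put $g_{qp}=\eps g_{pq}$. For distinct
$p,q,r$ put
\[
R_{pqr}=g_{pq}g_{qr}+g_{qr}g_{rp}+g_{rp}g_{pq}.
\]
Then $R_{pqr}=R_{qrp}=-\eps R_{prq}$ and
\begin{equation}\label{R}
R_{pqr}=g_{pq}g_{qr}-g_{pr}g_{qr}-g_{pq}g_{pr}.
\end{equation}

Let $d_j$ be the ring homomorphism which glues the nodes $j$ and $j+1$: in
each generator $g_{pq}$, $p\le q$, it lowers by one all indices greater than
$j$. It acts in the same way on the indices of $R_{pqr}$, $p<q<r$, unless two
of them are glued together. In that case the result is $0$ by \eqref{R}.

For $i\ge1$ let $F^i_k$ be the group spanned by the monomials with $i$ factors
whose set of indices is exactly $\{1,\dots,k\}$. Let $P_k$ be the free abelian
group on the tensors $g\otimes R$, where $g$ is a generator, $R=R_{pqr}$ with
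$p<q<r$, and the union of their sets of indices is exactly $\{1,\dots,k\}$.
Put $d_j(g\otimes R)=d_jg\otimes d_jR$. Then $F^i$ and $P$ are chain
complexes, graded by $k$, with the differential
\[
\partial=d_1-d_2+\dots+(-1)^{k}d_{k-1},
\]
and multiplication defines a chain map
\[
\mu:P\to F^3,\qquad \mu(g\otimes R)=gR .
\]

\begin{lemma}\label{acyclic}
The complexes $F^i$ and $P$ are acyclic.
\end{lemma}

\begin{proof}
Divide the spaces $B(\Psi,i)$ and $\Psi\times B(\R,3)$ into cells according to
the relative position of all the points of $\R$ involved. A cell with $k$
distinct points is the open simplex $\{t_1<\dots<t_k\}$. Its face
$t_j=t_{j+1}$ has sign $(-1)^{j-1}$, and is absent from the space exactly when
two chords (in the first space) or two points of the triple (in the second)
collide on it. Thus $P$ is the Borel--Moore cellular complex of
$\Psi\times B(\R,3)$. Likewise $F^i$ is that of $B(\Psi,i)$, with the local
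system in which an exchange of two chords acts by $-\eps$.

Both spaces have the form $X\times[0,\infty)$. This is clear for
$\Psi\times B(\R,3)$. Every configuration in $B(\Psi,i)$ is obtained from one
touching the boundary of $\Psi$ by a unique translation
$(t,t')\mapsto(t,t'+s)$, $s\ge0$; here $s$ is the length of its shortest
chord. Since $\bar H_*([0,\infty))=0$, such a product has no Borel--Moore
homology with coefficients in any local system.
\end{proof}

We shall need the quotient complexes
\[
V^1=F^1,\qquad V^2=F^2/\Z R_{123},\qquad V^3=F^3/\mu(P).
\]

\section{The resolved discriminant}

This section contains known material from \cite{V1}, \cite{T}. We include a
proof in order to fix the signs.

\subsection{The main filtration}

A map $\phi\in K$ \emph{respects} a chord $(t,t')$ if $\phi(t)=\phi(t')$, or,
in the case $t=t'$, if $\phi'(t)=0$. Embed $\Psi$ generically in a Euclidean
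space of very large dimension, so that sets of chords span simplices with
disjoint interiors. The resolution $\sigma$ consists of the pairs $(\phi,x)$
such that $x$ lies in the open simplex spanned by some non-empty set $G$ of
chords respected by $\phi$. The \emph{complexity} of the graph $G$ is
\[
\#\,\text{nodes}-\#\,\text{components}+\#\,\text{loops},
\]
and $\sigma_i$ is the set of pairs for which it is at most $i$.

The maps respecting a set of chords of complexity $i$ form an affine subspace
of codimension $ni$ in $K$. So $\sigma_i\sm\sigma_{i-1}$ is an affine bundle
over a finite-dimensional base. As usual, $K$ is replaced by an approximation
of large finite dimension $\omega$. By the Thom isomorphism,
$\bar H_{\omega-ni+m}(\sigma_i\sm\sigma_{i-1})$ is the group $\bar H_m$ of the
base, twisted by the coorientations of the fibers; this description does not
involve the approximation.

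The groups $E^1_{i,q}=\bar H_{i+q}(\sigma_i\sm\sigma_{i-1})$ form the first
term of the \emph{main spectral sequence}. Alexander duality matches dimension
$\omega-1-m$ with $H^m(K\sm\Sigma)$, so we say that a term of this dimension
has \emph{degree} $m$.

\subsection{The complex of forests}

\begin{proposition}\label{forests}
For $i\le3$, the term of the column $E^1_{i,*}$ of degree $(n-1)i-k$ is
isomorphic to $H_k(V^i)$. For every $i$, this column vanishes in degrees less
than $(n-3)i$.
\end{proposition}

\begin{proof}
Each graph of complexity $i$ with $k$ numbered nodes and $e$ edges gives a
cell of $\sigma_i\sm\sigma_{i-1}$. A point of the cell consists of the
positions $t_1<\dots<t_k$, a point $x$ of the open simplex, and a map $\phi$.
Its dimension is $k+(e-1)+(\omega-ni)$. We do not count loops as cycles, so
that the \emph{forests} are the graphs with $e=i$.

Filter the space by $k$. The differential $d^0$ removes edges without lowering
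the complexity, so it preserves the loops and the partition of the nodes into
components. Hence $E^0$ is a sum of tensor products of complexes $C(H)$, where
$H$ is the complete graph on a component and $C(H)$ is spanned by the
connected spanning subgraphs of $H$.

The homology of $C(H)$ is free and lies in the dimension of the spanning trees
(cf.\ \cite{F}). This follows for any connected multigraph $H$ by the usual
induction on the number of edges. If an edge $f$ has equal ends, then $C(H)$
is the cone of the identity of $C(H-f)$. Otherwise $C(H-f)$ is a subcomplex
(zero if $H-f$ is disconnected), and the quotient is $C(H/f)$ shifted by one.

So the first term of this auxiliary spectral sequence is a single row, spanned
by forests. A forest has degree $(n-1)i-k$ and $k\le2i$, which proves the
second assertion. The relations in this row are the $d^0$-boundaries of graphs
with one cycle. For $i\le3$ such a graph contains a triangle or is a
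quadrilateral. Quadrilaterals give no new relations: add a diagonal and use
$d^0d^0=0$.

A monomial representing a forest orients its cell. Namely, we take
$dt_1\wedge\dots\wedge dt_k$ and orient the simplex by the order of the
factors. We coorient the subspace of $K$ by the map $K\to(\R^n)^i$ which has
the component $\phi(t_q)-\phi(t_p)$ for a factor $g_{pq}$, $p\ne q$, and
$\phi'(t_p)$ for a factor $g_{pp}$. Reversing an edge multiplies this
orientation by $\eps$, and exchanging two factors multiplies it by $-\eps$,
as in \S\,2.

Consider a triangle $pqr$ with one more edge $g$ (absent if $i=2$). Its faces
$g\,g_{pq}g_{qr}$, $g\,g_{qr}g_{rp}$, $g\,g_{rp}g_{pq}$ have equal incidence
signs. Indeed, a cyclic permutation of three vertices preserves the
orientation of the simplex. Also, the increments of $\phi$ along the sides
have the form $\xi,\eta,-\xi-\eta$, and the map
$(\xi,\eta)\mapsto(\eta,-\xi-\eta)$ has determinant $1$. So the relation is
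$gR_{pqr}=0$. The only monomial in $F^i$, $i\le3$, which is not a forest is
the triangle in $F^3$, and it equals $\pm gR_{123}$ for each of its sides $g$.
Therefore our row is $V^i$ as a graded group.

Finally, consider the face $t_j=t_{j+1}$ of a forest cell. If the gluing
produces a repeated edge or a triangle, then the face lies in $\sigma_{i-1}$,
and $d_j$ gives $0$ in $V^i$. Otherwise the face enters the boundary as
$(-1)^{j-1}d_j$ of the monomial, because
$(\phi(t_{j+1})-\phi(t_j))/(t_{j+1}-t_j)$ tends to $\phi'(t_j)$. Thus
$d^1=\partial$.
\end{proof}

{\sc Example.} By Lemma~\ref{acyclic}, $H_*(V^1)=0$, and
$H_k(V^2)\cong H_{k-1}(\Z R_{123})$ is $\Z$ for $k=4$ and zero otherwise. So
the column $E^1_{1,*}$ vanishes, and $E^1_{2,*}$ is a single $\Z$ of degree
$2n-6$.

\section{Cohomology of order 3}

\begin{theorem}[{\cite[Theorem 5]{V2}}]\label{main}
Let $n\ge3$. Then
\[
\bar H_j(\sigma_3\sm\sigma_2)\cong
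\begin{cases}
\Z,& j=\omega-1-3(n-3)\ \text{ or }\ j=\omega-2-3(n-3),\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 5]{V2}}]
In the main spectral sequence $E^\infty_{3,*}=E^1_{3,*}$. Thus this column is
$\Z$ in degrees $3n-9$ and $3n-8$, and zero in all other degrees.
\end{corollary}

\begin{proof}[Proof of the corollary]
We follow \cite{V2}. A differential lowers the order and raises the degree by
one. Those leaving the third column land in degrees at least $3n-8>2n-6$, so
they vanish by the Example. A non-zero differential entering this column must
start in an order $i\ge4$ and a degree $m$ with $4(n-3)\le m\le3(n-3)$. Hence
$n=3$ and $m=0$. Kontsevich's theorem \cite{K}, \cite{BN} says that every
rational weight system comes from a knot invariant of the same order. In other
words, for $n=3$ all differentials from degree $0$ vanish after tensoring with
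$\Q$. Since the target here is $\Z$, they vanish over $\Z$.
\end{proof}

\subsection{The kernel of the multiplication}

Let $N=\ker\mu$. The two middle terms of the exact sequence of complexes
\[
0\longrightarrow N\longrightarrow P\stackrel{\mu}{\longrightarrow}F^3
\longrightarrow V^3\longrightarrow0
\]
are acyclic by Lemma~\ref{acyclic}. Therefore
\begin{equation}\label{shift}
H_k(V^3)\cong H_{k-1}(\mu(P))\cong H_{k-2}(N).
\end{equation}

\begin{lemma}\label{kernel}
We have $N_k=0$ for $k\ne3,4$. The group $N_3$ has the basis
\[
u=(g_{12}-g_{23})\otimes R_{123},\qquad v=(g_{23}-g_{31})\otimes R_{123}.
\]
The group $N_4$ consists of the elements
\begin{equation}\label{z}
\begin{aligned}
z={}&(a g_{12}+b g_{13}+c g_{14})\otimes R_{234}\\
{}-{}&(a g_{12}+\eps c g_{23}+\eps b g_{24})\otimes R_{134}\\
{}+{}&(\eps b g_{13}+\eps c g_{23}+a g_{34})\otimes R_{124}\\
{}-{}&(c g_{14}+b g_{24}+a g_{34})\otimes R_{123},
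\end{aligned}
\end{equation}
where $a,b,c$ are integers with $a+b+c=0$.
\end{lemma}

\begin{proof}
Suppose that $g$ is a loop or has no index in common with $R$. Then each of
the three graphs in $gR$ determines $g$, as its loop or its one-edge
component, and hence determines $R$. All other generators of $P$ give
connected graphs without loops. So such a generator $g\otimes R$ cannot occur
in an element of $N$. Two cases remain: the edge $g$ has both ends in the
triple of $R$, and $k=3$; or it has exactly one end there, and $k=4$.

For $k=3$, the products of $g_{12}$, $g_{23}$ and $g_{31}$ with $R_{123}$ are
all equal to $g_{12}g_{23}g_{31}$. This gives the basis $u,v$.

For $k=4$, the twelve generators in question are, up to sign,
\[
x_{pqrs}=g_{pq}\otimes R_{qrs},\qquad
pqrs\ \text{ an even permutation of }\ 1234 .
\]
Write $L_{pqrs}=g_{pq}g_{qr}g_{rs}$ for a path. For even $pqrs$ write
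$Y_q=g_{pq}g_{rq}g_{sq}$ for a star; it depends only on $q$, because the three
even words with given $q$ differ by cyclic permutations of $p,r,s$. The rules
of \S\,2 give
\[
\mu(x_{pqrs})=L_{pqrs}-\eps L_{pqsr}-Y_q,\qquad
L_{srqp}=\eps^3(-\eps)^3L_{pqrs}=-L_{pqrs}.
\]
Reversing a word of length four preserves its parity. Hence the path $pqrs$
occurs only in the images of $x_{pqrs}$ and $x_{srqp}$, and the path $pqsr$
only in those of $x_{pqrs}$ and $x_{rspq}$, both times with opposite signs.

So the paths cancel in the image of a linear combination exactly when its
coefficients agree on each quadruple $pqrs$, $srqp$, $rspq$, $qpsr$. This
means that the coefficient of $x_{pqrs}$ depends only on the partition $pq|rs$
into two pairs. Let $a,b,c$ be its values for $12|34$, $13|24$, $14|23$. Then
each star has the coefficient $-(a+b+c)$, so the combination lies in $N$ if
and only if $a+b+c=0$. Putting all indices in increasing order, we obtain
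\eqref{z}.
\end{proof}

\subsection{The differential $\partial:N_4\to N_3$}

\begin{proposition}\label{diff}
For the element \eqref{z} we have $\partial z=(\eps a-c)\,u$.
\end{proposition}

\begin{proof}
The map $d_j$ kills all lines of \eqref{z} except the $j$-th and the
$(j+1)$-th, and the loops arising from these two lines cancel. What remains is
\begin{align*}
d_1z&=\bigl((b-\eps c)g_{12}+(c-\eps b)g_{13}\bigr)\otimes R_{123},\\
d_2z&=\bigl((\eps b-a)g_{12}+(a-\eps b)g_{23}\bigr)\otimes R_{123},\\
d_3z&=\bigl((\eps b-c)g_{13}+(\eps c-b)g_{23}\bigr)\otimes R_{123}.
\end{align*}
Thus $d_1z-d_2z+d_3z=\bigl(a+b-\eps(b+c)\bigr)u=(\eps a-c)\,u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The integers $a,c$ are free coordinates on $N_4\cong\Z^2$. By
Proposition~\ref{diff}, the kernel of $\partial:N_4\to N_3$ is the infinite
cyclic group $\{c=\eps a\}$, and its image is $\Z u$. So $H_4(N)\cong\Z$,
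$H_3(N)\cong\Z v$, and $N$ has no other homology. By \eqref{shift}, $H_k(V^3)$
is $\Z$ for $k=6,5$ and zero otherwise. By Proposition~\ref{forests} these two
groups have degrees $3(n-3)$ and $3(n-3)+1$, that is, dimensions
$\omega-1-3(n-3)$ and $\omega-2-3(n-3)$.
\end{proof}

\end{document}
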